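\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{propo}[defin]{Proposition}
\newtheorem{example}[defin]{Example}
\newtheorem{remark}[defin]{Remark}
\newtheorem{fact}[defin]{Fact}

\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\nf}{\downarrow}

\title{Stable independence from Galois stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a weakly stable independence notion on an accessible category with directed colimits is stable exactly when it is $\mu$-continuous for some $\mu$ and the category is Galois stable. This strengthens the lifting theorem of \cite{LRV22}: morphisms need not be monomorphisms, $\aleph_0$-continuity is relaxed to a necessary condition, and the cofinal subcategory is replaced by a count of types in one cardinal. For abstract elementary classes, tameness is a consequence rather than a hypothesis. Whether continuity can be omitted altogether is independent of ZFC, relative to large cardinals.
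\end{abstract}

\subjclass{Primary: 03C45. Secondary: 03C48, 03C55, 18C35.}
\keywords{Stable independence, accessible categories, Galois stability, tameness, cofibrant generation}

\maketitle

\section{Introduction}

Stable independence, introduced by Lieberman, Rosick\'y and Vasey in \cite{LRV19}, describes nonforking by axioms on a class of commutative squares. Four of the axioms, those of a \emph{weakly stable} notion, are often supplied by pushouts \cite{LRV23}. The fifth, accessibility, says that every morphism is assembled from small ones along independent squares. It carries the model-theoretic content, since it implies both Galois stability and tameness. It is natural to ask whether the converse holds: does a bound on the number of types make a weakly stable notion accessible?

The main theorem of \cite{LRV22} is a step in this direction. It concerns an accessible category $\ck$ whose morphisms are monomorphisms and which carries an $\aleph_0$-continuous weakly stable notion. It states that if an accessibly embedded, cofinal, full subcategory has a stable independence notion, then so does $\ck$ \cite[2.7]{LRV22}. In the applications the subcategory consists of saturated models, and is obtained from Galois stability together with $(<\aleph_0)$-shortness of types \cite[3.5]{LRV22}. Other constructions of independence on saturated models likewise assume tameness and shortness, or large cardinals (\cite{BG17}, \cite[\S10]{LRV19}). Later work pulls independence back along functors \cite{KR24}, gives criteria for cellular generation \cite{CKR26}, and gives sufficient conditions for Galois stability (\cite{BM26}, \cite{Cox26}). For acts over a monoid with pure embeddings, Galois stability and stable independence are known to coincide, because each is equivalent to the same algebraic condition on the monoid (\cite{CFKMR25}, \cite{FHM26}). We know of no general result of this kind.

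We prove one here. On an accessible category with directed colimits, a weakly stable notion is stable if and only if it is $\mu$-continuous for some $\mu$ and the category is Galois stable (Theorem~\ref{main}). Stability in a single suitable cardinal is enough (Theorem~\ref{onecard}). A cofinal subcategory with stable independence yields Galois stability by a direct count, so the lifting theorem follows, without monomorphisms and with $\mu$-continuity in place of $\aleph_0$-continuity. It also follows that, in the setting of \cite{LRV23}, cofibrant generation is equivalent to Galois stability (Corollary~\ref{cofib}). For an abstract elementary class (AEC) with an $\aleph_1$-continuous weakly stable notion, it suffices to count types of single elements in one cardinal of cofinality above the L\"owenheim--Skolem number (Theorem~\ref{aec}). In particular such a class is tame, and stability transfers upward. The transfer theorems of \cite{GV06} and \cite{BKV06} take a form of tameness as a hypothesis.

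One would like to remove continuity as well. For AECs this is possible if there is a proper class of strongly compact cardinals (Theorem~\ref{compact}). It is impossible in G\"odel's $L$, where even the lifting theorem fails without continuity (Theorem~\ref{ladder}). Directed colimits cannot be dropped from the characterization by Galois stability either (Example~\ref{wpo}).

Several ingredients are adapted from classical sources. The tree of copies in Proposition~\ref{lc} goes back to Shelah's analysis of the stability spectrum \cite[Ch.~III]{She90}, and Lemma~\ref{unique} is modeled on the uniqueness of nonforking amalgams in \cite[II.6]{She09}. The passage from an order to many types follows \cite{She72}. Ladder systems are a standard tool for almost free groups \cite{EM02}, and such groups were used to produce nonlocal types in \cite{BS08}. What is different here is that two branches of the tree need not be distinguished by any small restriction, so no tameness is needed. For background on accessible categories we refer to \cite{AR94}.

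\section{Detecting accessibility}\label{secdetect}

The purpose of this section is to reduce accessibility to a statement about chains of one fixed length. We first fix terminology. A commutative square is regarded as a morphism $(A\to B)\to(C\to D)$ of the arrow category $\ck^2$. Two cospans $B\to D\leftarrow C$ and $B\to D'\leftarrow C$ are \emph{equivalent} if there are morphisms $D\to E\leftarrow D'$ whose composites with them agree on $B$ and on $C$.

\begin{defin}[\cite{LRV19}, \cite{LRV23}]
An \emph{independence notion} $\nf$ on $\ck$ is a class of commutative squares, membership in which is unaffected by composing with a morphism $D\to E$. We write $B\nf_A^D C$ if the square $(A\to B)\to(C\to D)$ is independent.
\begin{enumerate}
\item $\nf$ is \emph{weakly stable} if it is symmetric in $B$ and $C$, independent squares compose, every span $B\leftarrow A\to C$ has an independent completion, and any two such completions are equivalent. We then write $\ck_\nf$ for the subcategory of $\ck^2$ with all objects and with the independent squares as morphisms.
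\item $\nf$ is \emph{stable} if, in addition, $\ck_\nf$ is accessible.
\item For regular $\mu$, $\nf$ is \emph{$\mu$-continuous} if $\ck_\nf$ is closed under $\mu$-directed colimits in $\ck^2$. That is, the colimit injections are independent, and a square out of the colimit is independent whenever its composites with the injections are.
\end{enumerate}
\end{defin}

\begin{fact}\label{facts}\
\begin{enumerate}
\item A stable independence notion is $\mu$-continuous for some $\mu$ \cite[3.26]{LRV19}.
\item If a category with directed colimits has a stable independence notion, it has no other weakly stable one \cite[A.6]{LRV23}.
\item A $\kappa$-accessible category with directed colimits is $\kappa'$-accessible for every regular $\kappa'\geq\kappa$ \cite[4.1]{BR12}.
\end{enumerate}
\end{fact}

From now on $\nf$ is weakly stable. In particular $\ck$ has amalgamation, so equivalence of cospans is transitive. Equivalent completions of a span are either both independent or both not. The following properties are known, and we include the short proofs to make clear that no monomorphisms are needed.

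\begin{lemma}\label{basic}\
\begin{enumerate}
\item A square in which $A\to C$ or $A\to B$ is an identity is independent.
\item Suppose $B\nf_A^DC$ and $A\to C$ factors through $C'$. After composing with some $D\to E$, the square is a composite of two independent squares $(A\to B)\to(C'\to B')\to(C\to E)$.
\item (Monotonicity) In the situation of (2), $B\nf_A^DC'$. Hence if a composite $f\to g\to h$ in $\ck^2$ is independent, so is $f\to g$.
\item Suppose $\nf$ is $\mu$-continuous and $C$ is a $\mu$-directed colimit of objects $C_s$ under $A$. A square $(A\to B)\to(C\to D)$ is independent if $B\nf_A^DC_s$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $A=C$, every completion of the span, including an independent one, factors through the completion $B$.

(2) Take independent completions $B'$ of $B\leftarrow A\to C'$ and $D'$ of $B'\leftarrow C'\to C$. Then $B\nf_A^{D'}C$, and uniqueness gives $D\to E\leftarrow D'$.

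(3) By (2) we have $B\nf_A^EC'$, and so $B\nf_A^DC'$.

(4) By (1), the arrows $A\to C_s$ form a diagram in $\ck_\nf$. By symmetry it has a cocone in $\ck_\nf$ with vertex $B\to D$.
\end{proof}

\begin{defin}
Let $T:\ck\to\mathbf{Set}$ be a functor. A \emph{$T$-type over $M$} is an equivalence class of pairs $(M\to N,\ x\in TN)$, where two pairs are identified if they can be mapped to a common pair. We write $\gS_T(M)$ for the collection of these types. For $T=\ck(A,-)$ we write $\gS_A(M)$; its members are the equivalence classes of cospans $A\to N\leftarrow M$.

An accessible category is \emph{$(\kappa,\lambda)$-stable} if $|\gS_A(M)|\leq\lambda$ whenever $A$ is $\kappa$-presentable and $M$ is $\lambda^+$-presentable. It is \emph{Galois stable} if, for arbitrarily large regular $\kappa$, it is $(\kappa,\lambda)$-stable for all sufficiently large $\lambda$ with $\lambda^{<\kappa}=\lambda$.
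\end{defin}

A morphism $u:M_0\to M$ induces a restriction map $u^*:\gS_T(M)\to\gS_T(M_0)$. It also induces a \emph{nonforking extension} map $u_!:\gS_T(M_0)\to\gS_T(M)$. Given $(M_0\to N,x)$, choose $N\nf_{M_0}^DM$ and take the type of the image of $x$ in $TD$. By uniqueness and monotonicity, this depends neither on $D$ nor on the representative. We have $u^*u_!=\operatorname{id}$ and, since independent squares compose, $(vu)_!=v_!u_!$. We say that $p\in\gS_T(M)$ \emph{does not fork over $M_0$} if it lies in the image of $u_!$, or equivalently if $p=u_!u^*p$.

\begin{lemma}\label{bc}
If $u:A\to B$, $w:A\to C$, $g:B\to D$ and $y:C\to D$ form an independent square, then $g^*y_!=u_!w^*$.
\end{lemma}

\begin{proof}
Given $(C\to N,x)$, choose $N\nf_C^ED$. Composing squares gives $N\nf_A^EB$. So $B\to E$, together with the image of $x$, represents both sides.
\end{proof}

For the rest of this section, and in the next up to Theorem~\ref{onecard}, $\kappa$ is an uncountable regular cardinal, $\ck$ is $\kappa$-accessible with directed colimits, and $\nf$ is $\kappa$-continuous. We call $\kappa$-presentable objects, and morphisms between them, \emph{small}. The category of small objects over a given object is $\kappa$-filtered. Hence a span of small objects has a small independent completion. By Fact~\ref{facts}(3), the same holds with $\lambda^+$ in place of $\kappa$, for any $\lambda\geq\kappa$. A chain is \emph{smooth} if it takes colimits at limit ordinals.

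\begin{propo}\label{criterion}
Suppose that in every smooth chain $(f_i)_{i<\kappa}$ of small morphisms, some square $f_i\to f_{i+1}$ is independent. Then $\ck_\nf$ is $\kappa$-accessible.
\end{propo}

\begin{proof}
Fix $f\in\ck^2$, and let $\cc$ be the category of small morphisms over $f$ in $\ck^2$. It is $\kappa$-filtered, with colimit $f$. Call $g\in\cc$ \emph{good} if the square $g\to f$ is independent. If every square $g\to h$ in $\cc$ is independent, then $g$ is good: apply Lemma~\ref{basic}(4) to the domains of these $h$, whose colimit is the domain of $f$.

We claim that every $g_0\in\cc$ maps to a good object. If not, build a smooth chain $(g_i)_{i<\kappa}$ in $\cc$ starting from $g_0$. No $g_i$ is good, so each square $g_i\to g_{i+1}$ can be chosen not to be independent. This contradicts the hypothesis.

The good objects therefore form a $\kappa$-filtered cofinal full subcategory of $\cc$. By monotonicity, all squares in it are independent. By continuity, $f$ is their colimit in $\ck_\nf$.

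Finally, a small morphism $g$ is $\kappa$-presentable in $\ck_\nf$. Indeed, an independent square from $g$ to a $\kappa$-directed colimit factors through some stage in $\ck^2$, essentially uniquely, and the factor is independent by monotonicity.
\end{proof}

\section{Lifting from Galois stability}\label{seclift}

We now verify the hypothesis of Proposition~\ref{criterion} by counting types. Since $\nf$ is only assumed to be $\kappa$-continuous, we must first understand what happens at limits of small cofinality.

Call a smooth chain $(M_i\to P_i)_{i\leq\delta}$ in $\ck^2$ \emph{free} if all its successor squares are independent. Any smooth chain $(M_i)_{i\leq\delta}$ and any morphism $M_0\to P_0$ extend to a free chain, by taking independent completions and colimits. If $P_0$ and the $M_i$ with $i<\kappa$ are small, then the $P_i$ with $i<\kappa$ can be chosen small.

\begin{lemma}\label{unique}
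Let $(X_\gamma\to P_\gamma\leftarrow Y_\gamma)_{\gamma\leq\rho}$ and $(X_\gamma\to P'_\gamma\leftarrow Y_\gamma)_{\gamma\leq\rho}$ be smooth chains of cospans, all four legs of which are free chains. Suppose that for each $\gamma<\rho$, one of $X_\gamma\to X_{\gamma+1}$ and $Y_\gamma\to Y_{\gamma+1}$ is an identity. If the two cospans are equivalent at $0$, then they are equivalent at $\rho$.
\end{lemma}

\begin{proof}
We build a smooth chain $(Q_\gamma)$ with natural maps $P_\gamma\to Q_\gamma\leftarrow P'_\gamma$ that agree on $X_\gamma$ and $Y_\gamma$. The hypothesis provides $Q_0$, and at limits we take colimits.

At a successor step, say $Y_{\gamma+1}=Y_\gamma$. Choose $Q_\gamma\nf_{P_\gamma}^DP_{\gamma+1}$ and $Q_\gamma\nf_{P'_\gamma}^{D'}P'_{\gamma+1}$. Composing squares, both $D$ and $D'$ are independent completions of $Q_\gamma\leftarrow X_\gamma\to X_{\gamma+1}$. Uniqueness gives $D\to Q_{\gamma+1}\leftarrow D'$, as required.
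\end{proof}

Consider the following property.
\begin{itemize}
\item[(C)] If $\delta<\kappa$ and $(f_i)_{i\leq\delta}$ is a free chain of small morphisms, then the square $f_0\to f_\delta$ is independent.
\end{itemize}
It is immediate when $\nf$ is $\aleph_0$-continuous. To derive it from stability, we use the standard Ehrenfeucht--Mostowski construction for infinitary logic.

\begin{fact}[\cite{Mor65}, \cite{She72}]\label{morley}
Let $\psi$ be a sentence and $\varphi(\bar x,\bar y)$ a formula of $L_{\infty\omega}$. Suppose that for every ordinal $\tau$, some model of $\psi$ contains distinct finite tuples $(\bar c_\xi)_{\xi<\tau}$ with $\varphi(\bar c_\xi,\bar c_\eta)$ for all $\xi<\eta$. Then the same holds with any linear order in place of $\tau$.
\end{fact}

\begin{lemma}\label{propC}
Property (C) holds in each of the following cases:
\begin{enumerate}
\item $\nf$ is $\aleph_1$-continuous.
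\item $\ck$ is $(\kappa,\lambda)$-stable for some $\lambda$ with $\cf\lambda=\kappa$ and $\lambda^{<\kappa}=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the chain as $(M_i\to P_i)_{i\leq\delta}$.

(1) We use induction on $\delta$. Successor steps follow by composing squares, and limits of uncountable cofinality by continuity. If $\cf\delta=\omega$, the induction hypothesis lets us pass to a cofinal subsequence and assume that $\delta=\omega$.

Put $P'_0=P_0$ and choose $P_0\nf_{M_0}^{D_0}M_\omega$. Repeated use of Lemma~\ref{basic}(2) gives morphisms $D_n\to D_{n+1}$ and independent squares
\[(M_n\to P'_n)\to(M_{n+1}\to P'_{n+1})\to(M_\omega\to D_{n+1}).\]
The colimit $P'_\omega$ maps to $\colim D_n$, so $P_0\nf_{M_0}^{P'_\omega}M_\omega$. Lemma~\ref{unique}, with $X_n=M_n$ and $Y_n=P_0$, shows that this completion is equivalent to $P_\omega$.

(2) Suppose that the chain is a counterexample to (C). Put $A=P_0$, $B=M_\delta$ and $R_1=P_\delta$, and let $R_0$ be a small independent completion of $A\leftarrow M_0\to B$. The cospans $A\to R_k\leftarrow B$, for $k=0,1$, are inequivalent. Say that a pair of morphisms $a:A\to Z$, $b:B\to Z$ has \emph{kind} $k$ if it factors through the cospan $R_k$. No pair has both kinds.

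Given an ordinal $\tau$, build a smooth chain $(Z_\xi)_{\xi\leq\tau}$ with $Z_0=M_0$. At stage $\xi$, first choose $A\nf_{M_0}^{Z'_\xi}Z_\xi$. Then extend $(M_i)_{i\leq\delta}$ and $M_0\to Z'_\xi$ to a free chain, and let $B\to Z_{\xi+1}$ be its last term. This gives morphisms $a_\xi:A\to Z_\tau$ and $b_\xi:B\to Z_\tau$ under $M_0$.

Let $\xi<\eta$. By monotonicity and uniqueness, $(a_\eta,b_\xi)$ is equivalent to $R_0$. By Lemma~\ref{unique}, with $X_i=M_i$ and $Y_i=A$, the pair $(a_\xi,b_\eta)$ is equivalent to $R_1$. Using amalgamation and colimits, we map $Z_\tau$ to an object $Z$ in which
\begin{equation}\label{order}
(a_\eta,b_\xi)\text{ has kind }0\text{ and }(a_\xi,b_\eta)\text{ has kind }1\text{, whenever }\xi<\eta.
\end{equation}

Let $\cc$ be a full subcategory on a set of representatives of the small objects, including $A,B,R_0,R_1$. The presheaves on $\cc$ whose category of elements is filtered are the models of a sentence of $L_{\infty\omega}$. The restriction of $\ck(-,Z)$ is such a presheaf, and in it \eqref{order} is expressed by a formula in the distinct pairs $(a_\xi,b_\xi)$. By Fact~\ref{morley}, for any linear order $I$ there is such a presheaf $F$ with elements $(a_s,b_s)_{s\in I}$ satisfying \eqref{order}. The elements of $F$ index a filtered diagram in $\ck$. Its colimit $Z_I$ has morphisms $a_s:A\to Z_I$ and $b_s:B\to Z_I$ satisfying \eqref{order}.

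Take $I={}^{\leq\kappa}\lambda$, ordered lexicographically, with each sequence preceding its proper extensions. Since $\lambda^{<\kappa}=\lambda$, the $b_t$ with $t\in{}^{<\kappa}\lambda$ all factor through one morphism $M\to Z_I$ with $M$ $\lambda^+$-presentable. If $s<s'$ lie in ${}^\kappa\lambda$, there is $t\in{}^{<\kappa}\lambda$ with $s<t<s'$. Then $(a_s,b_t)$ has kind $1$ and $(a_{s'},b_t)$ has kind $0$, so $a_s$ and $a_{s'}$ have different types over $M$. Thus $|\gS_A(M)|\geq\lambda^\kappa>\lambda$, a contradiction.
\end{proof}

A \emph{filtration} of $M$ is a smooth chain $(M_i)_{i\leq\kappa}$ with $M_\kappa=M$ and $M_i$ small for $i<\kappa$. Fix one, and let $(P_\gamma)_{\gamma\leq\rho}$ be a smooth chain. For a cofinal set $\Sigma\subseteq\rho$ of order type $\kappa$, let $\Sigma(\gamma)$ be the order type of $\Sigma\cap\gamma$. A \emph{copy of $M$ along $\Sigma$} is a free chain $(M_{\Sigma(\gamma)}\to P_\gamma)_{\gamma\leq\rho}$. We refer to it by its last term $e:M\to P_\rho$. The next lemma is the heart of the argument.

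\begin{lemma}\label{copies}
Assume (C). Let $e$ and $e'$ be copies of $M$ along $\Sigma$ and $\Sigma'$, where $\Sigma\cap\Sigma'$ is bounded in $\rho$. If $p\in\gS_T(M)$ and $e_!p=e'_!p$, then $p$ does not fork over $M_i$ for some $i<\kappa$.
\end{lemma}

\begin{proof}
Choose $\gamma_0<\rho$ with $\Sigma\cap\Sigma'\subseteq\gamma_0$, and put $i_0=\Sigma(\gamma_0)$ and $j_0=\Sigma'(\gamma_0)$. Factor the cospan $M_{i_0}\to P_{\gamma_0}\leftarrow M_{j_0}$ through a small object $R$.

We construct a commutative grid $(G_{i,j})$, for $i_0\leq i\leq\kappa$ and $j_0\leq j\leq\kappa$. It will be smooth in each variable, with $G_{i,j}$ small for $i,j<\kappa$. Start with $G_{i_0,j_0}=R$ and with free chains $(M_i\to G_{i,j_0})_i$ and $(M_j\to G_{i_0,j})_j$. Given row $i$, extend it and the morphism $G_{i,j_0}\to G_{i+1,j_0}$ to a free chain $(G_{i,j}\to G_{i+1,j})_j$. At limit $i$, take colimits of rows.

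Applying (C), first in $j$ and then in $i$, shows that every rectangle of the grid with indices below $\kappa$ is an independent square. Composing with the squares of the two initial free chains, we see that for $i,j<\kappa$ the squares
\[(M_i\to G_{i,j})\to(M_{i+1}\to G_{i+1,j})\quad\text{and}\quad(M_j\to G_{i,j})\to(M_{j+1}\to G_{i,j+1})\]
are independent. Hence Lemma~\ref{unique} applies on the interval $[\gamma_0,\rho]$, with
\[X_\gamma=M_{\Sigma(\gamma)},\qquad Y_\gamma=M_{\Sigma'(\gamma)},\qquad P'_\gamma=G_{\Sigma(\gamma),\Sigma'(\gamma)}.\]
It shows that the cospan $(e,e')$ is equivalent to the cospan $(g,yh)$, where
\[g:M\to G_{\kappa,j_0}\to G_{\kappa,\kappa},\qquad h:M\to G_{i_0,\kappa},\qquad y:G_{i_0,\kappa}\to G_{\kappa,\kappa}.\]
Nonforking extension maps are injective, so $e_!p=e'_!p$ implies $g_!p=y_!h_!p$.

For $i,j<\kappa$, both squares in
\[(M_{i_0}\to M_i)\to(R\to G_{i,j_0})\to(G_{i_0,j}\to G_{i,j})\]
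are independent, the first by (C). Two applications of Lemma~\ref{basic}(4) now show that $g$ and $y$ form an independent completion of the span consisting of $u:M_{i_0}\to M$ and $w:M_{i_0}\to G_{i_0,\kappa}$. By Lemma~\ref{bc},
\[p=g^*g_!p=g^*y_!h_!p=u_!w^*h_!p.\]
So $p$ does not fork over $M_{i_0}$.
\end{proof}

\begin{propo}\label{lc}
Suppose that $\ck$ is $(\kappa,\lambda)$-stable, where $\cf\lambda=\kappa$ and $\lambda^{<\kappa}=\lambda$. If $(M_i)_{i\leq\kappa}$ is a filtration of $M$ and $A$ is small, then each $p\in\gS_A(M)$ does not fork over some $M_i$ with $i<\kappa$.
\end{propo}

\begin{proof}
Let $\rho$ be the ordinal product $\lambda\cdot\kappa$. For each $i<\kappa$, list the sequences in ${}^{i+1}\lambda$ along the interval $[\lambda\cdot i,\lambda\cdot(i+1))$. We build a smooth chain $(P_\gamma)_{\gamma\leq\rho}$ of $\lambda^+$-presentable objects with $P_0=M_0$. For each $\eta\in{}^i\lambda$ with $i<\kappa$ we also build a morphism $e_\eta$ from $M_i$ into the chain, extending those attached to the initial segments of $\eta$. At length $0$ this is the identity, and at limit lengths it is induced by the colimit.

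Suppose that $\eta\in{}^{i+1}\lambda$ is listed at stage $\gamma$. Let $P_{\gamma+1}$ be an independent completion of $M_i\to M_{i+1}$ and $e_{\eta|i}:M_i\to P_\gamma$, and let $e_\eta$ be the resulting morphism $M_{i+1}\to P_{\gamma+1}$.

Each branch $b\in{}^\kappa\lambda$ gives a copy $e_b$ of $M$ along the set $\Sigma_b$ of stages at which its initial segments are listed. For distinct branches, these sets have bounded intersection. There are $\lambda^\kappa>\lambda$ branches and at most $\lambda$ types in $\gS_A(P_\rho)$, so $(e_b)_!p=(e_{b'})_!p$ for some $b\neq b'$. Now apply Lemmas~\ref{propC}(2) and~\ref{copies}.
\end{proof}

\begin{theo}\label{onecard}
Let $\ck$ be a $\kappa$-accessible category with directed colimits, and let $\nf$ be a weakly stable independence notion that is $\mu$-continuous for some regular $\mu<\kappa$. Suppose that $\ck$ is $(\kappa,\lambda)$-stable for one cardinal $\lambda$ with $\cf\lambda=\kappa$ and $\lambda^{<\kappa}=\lambda$. Then $\ck_\nf$ is $\kappa$-accessible.
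\end{theo}

\begin{proof}
Let $(M_i\to N_i)_{i<\kappa}$ be a smooth chain of small morphisms, with colimit $M\to N$. By Proposition~\ref{criterion} and monotonicity, it suffices to find $\delta<\kappa$ with $N_\delta\nf_{M_\delta}^NM$.

For $\xi\leq\mu$, we build an increasing continuous sequence of ordinals $i_\xi<\kappa$, smooth chains $(A_\xi)$ and $(P_\xi)$ with $A_\xi$ small, and commutative squares $(N_{i_\xi}\to A_\xi)\to(N\to P_\xi)$, natural in $\xi$. Start with $i_0=0$, $A_0=N_0$ and $P_0=N$. At limits take colimits.

Given stage $\xi$, Proposition~\ref{lc} provides $j>i_\xi$ such that the type of $A_\xi\to P_\xi\leftarrow M$ does not fork over $M_j$. Choose a small object $B_\xi$ over $P_\xi$ that receives maps from $A_\xi$ and $M_j$, over $P_\xi$, agreeing on $M_{i_\xi}$. Choose $B_\xi\nf_{M_j}^DM$. By the choice of $j$, the cospans $A_\xi\to D\leftarrow M$ and $A_\xi\to P_\xi\leftarrow M$ are equivalent. Let $D\to P_{\xi+1}\leftarrow P_\xi$ witness this. From now on, $B_\xi$ is mapped to $P_{\xi+1}$ through $D$.

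The morphisms $B_\xi\to P_{\xi+1}$ and $N_j\to P_{\xi+1}$ agree on $M_j$ and on $N_{i_\xi}$. So we can choose a small object $A_{\xi+1}$ over $P_{\xi+1}$ that receives maps from $B_\xi$ and $N_j$, over $P_{\xi+1}$, agreeing on both. Put $i_{\xi+1}=j$.

The morphisms $M_{i_{\xi+1}}\to B_\xi$, for $\xi<\mu$, form a chain in $\ck^2$ with a cocone of independent squares to $M\to P_\mu$. By monotonicity, the chain lies in $\ck_\nf$. Its colimit is the composite $M_\delta\to N_\delta\to A_\mu$, where $\delta=i_\mu$. By $\mu$-continuity, $A_\mu\nf_{M_\delta}^{P_\mu}M$. Hence $N_\delta\nf_{M_\delta}^NM$.
\end{proof}

We now drop the standing assumptions on $\kappa$. A full subcategory $\cl$ of $\ck$ is \emph{cofinal} if every object of $\ck$ maps into it. It is \emph{accessibly embedded} if it is closed under $\sigma$-directed colimits for some regular $\sigma$.

\begin{lemma}\label{count}
Let $\ck$ be an accessible category with directed colimits and amalgamation. If an accessibly embedded, cofinal, full subcategory $\cl$ has a stable independence notion $\nf'$, then $\ck$ is Galois stable.
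\end{lemma}

\begin{proof}
By Fact~\ref{facts}(1), the inclusion $\cl_{\nf'}\to\ck^2$ is an accessible functor. By the uniformization theorem \cite[2.19]{AR94}, there are arbitrarily large regular $\kappa$ for which it is $\kappa$-accessible and preserves $\kappa$-presentable objects. Fix such a $\kappa$, large enough that $\ck$ is $\kappa$-accessible and $\cl$ is closed under $\kappa$-directed colimits. Then every morphism of $\cl$ is a $\kappa$-directed colimit of small morphisms of $\cl$, with $\nf'$-independent injections. In particular, every object of $\cl$ is a $\kappa$-directed colimit of small objects of $\cl$.

Let $\lambda=\lambda^{<\kappa}$ be at least the number of morphisms in a skeleton of the small objects. Let $A$ be small and let $M$ be $\lambda^+$-presentable. Map $M$ to an object of $\cl$, and write that object as a $\kappa$-directed colimit of small objects $L_s\in\cl$. Every set of at most $\lambda$ indices lies in a $\kappa$-directed set of at most $\lambda$ indices. So $M$ maps to $L=\colim_{s\in J}L_s\in\cl$ for one such set $J$. By amalgamation, the restriction map $\gS_A(L)\to\gS_A(M)$ is onto.

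A type in $\gS_A(L)$ is represented by a cospan $A\to N\leftarrow L$ with $N\in\cl$. There is a $\nf'$-independent square $(L'\to N')\to(L\to N)$, with $L'$ and $N'$ small, such that $A\to N$ factors through $N'$. Moreover, $L'\to L$ factors through some $L_s$. By uniqueness for $\nf'$, the type is determined by $s$ and the diagram $A\to N'\leftarrow L'\to L_s$. There are at most $\lambda$ choices for these data.
\end{proof}

\begin{theo}\label{main}
Let $\ck$ be an accessible category with directed colimits, and let $\nf$ be a weakly stable independence notion on $\ck$. The following are equivalent:
\begin{enumerate}
\item $\nf$ is stable.
\item $\nf$ is $\mu$-continuous for some $\mu$, and some accessibly embedded, cofinal, full subcategory of $\ck$ has a stable independence notion.
\item $\nf$ is $\mu$-continuous for some $\mu$, and $\ck$ is Galois stable.
\end{enumerate}
\end{theo}

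\begin{proof}
That (1) implies (2) follows from Fact~\ref{facts}(1), taking the subcategory to be $\ck$. That (2) implies (3) is Lemma~\ref{count}. Assume (3). Choose a regular $\kappa>\mu$ that witnesses Galois stability and for which $\ck$ is $\kappa$-accessible. Apply Theorem~\ref{onecard} to a sufficiently large strong limit cardinal $\lambda$ of cofinality $\kappa$.
\end{proof}

An accessible category with an $\aleph_0$-continuous notion has directed colimits. Thus \cite[2.7]{LRV22} is the special case of (2)$\Rightarrow$(1) in which $\mu=\aleph_0$ and all morphisms are monomorphisms.

\begin{cor}\label{cofib}
Let $\cc$ be a locally presentable category. Let $\cm$ be a class of morphisms that contains the isomorphisms, is closed under composition, pushouts and retracts, and contains $f$ whenever it contains $g$ and $gf$. Suppose that the subcategory $\cc_\cm$ with morphisms $\cm$ is accessible and closed under directed colimits in $\cc$. Then $\cm$ is cofibrantly generated if and only if $\cc_\cm$ is Galois stable.
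\end{cor}

\begin{proof}
Call a square in $\cc_\cm$ independent if the induced map from the pushout is in $\cm$. This is an $\aleph_0$-continuous weakly stable notion, and it is stable exactly when $\cm$ is cofibrantly generated \cite[2.7, 2.11, 3.1]{LRV23}. Apply Theorem~\ref{main}.
\end{proof}

\section{Stable independence in abstract elementary classes}\label{secaec}

For AECs we can count types of single elements, and under $\aleph_1$-continuity we can dispense with cardinal arithmetic. Regard an AEC $\ck$ as a category with its strong embeddings. It has directed colimits. For regular $\kappa>\LS(\ck)$ it is $\kappa$-accessible, and the small objects are the models of size less than $\kappa$.

The usual Galois types over $M$ are the members of $\gS(M)=\gS_U(M)$, where $U$ is the underlying set functor. The class is \emph{stable in $\lambda$} if $|\gS(M)|\leq\lambda$ whenever $|M|\leq\lambda$. It is \emph{$(<\kappa)$-tame} if types are determined by their restrictions to submodels of size less than $\kappa$.

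\begin{fact}[{\cite[II.1.16]{She09}, \cite[2.9]{GV06}}]\label{universal}
Suppose that an AEC has amalgamation and is stable in $\lambda\geq\LS(\ck)$. Then every model $M$ of size at most $\lambda$ has an extension of size at most $\lambda$ that is \emph{universal over $M$}: every extension of $M$ of size at most $\lambda$ embeds into it over $M$.
\end{fact}

In particular, if $\kappa>\LS(\ck)$ is regular and $\lambda^{<\kappa}=\lambda$, then stability in $\lambda$ implies $(\kappa,\lambda)$-stability. So Theorem~\ref{onecard} also applies to AECs with the usual notion of stability.

\begin{theo}\label{aec}
Let $\ck$ be an AEC with an $\aleph_1$-continuous weakly stable independence notion $\nf$. Suppose that $\ck$ is stable in one cardinal $\lambda$ with $\kappa=\cf\lambda>\LS(\ck)$. Then $\ck_\nf$ is $\kappa$-accessible, so $\nf$ is stable. Moreover, $\ck$ is $(<\kappa)$-tame and is stable in every infinite $\chi$ with $\chi^{<\kappa}=\chi$.
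\end{theo}

\begin{proof}
Property (C) holds by Lemma~\ref{propC}(1). We prove two claims.

\medskip\noindent\textbf{(i)} \emph{If $(M_i)_{i\leq\kappa}$ is a filtration of $M$, then each $p\in\gS(M)$ does not fork over some $M_i$ with $i<\kappa$.}

Let $\rho=\lambda\cdot\kappa$. Take a smooth chain $(P_\gamma)_{\gamma\leq\rho}$ of models of size at most $\lambda$, with $P_0=M_0$ and $P_{\gamma+1}$ universal over $P_\gamma$. For $f\in{}^\kappa\lambda$, put $\Sigma_f=\{\lambda\cdot i+f(i):i<\kappa\}$. There is a copy $e_f$ of $M$ along $\Sigma_f$: at each $\gamma\in\Sigma_f$, form an independent completion of size at most $\lambda$ and embed it into $P_{\gamma+1}$ over $P_\gamma$.

There are $\lambda^+$ functions in ${}^\kappa\lambda$, any two of which differ at all sufficiently large arguments. Indeed, fix ordinals $(\lambda_i)_{i<\kappa}$ increasing to $\lambda$. Given functions $(f_\beta)_{\beta<\lambda}$, we obtain a further one by choosing $f(i)\notin\{f_\beta(i):\beta<\lambda_i\}$. By stability in $\lambda$, two of the $\lambda^+$ functions give the same type $(e_f)_!p\in\gS(P_\rho)$. Lemma~\ref{copies} proves (i).

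\medskip\noindent\textbf{(ii)} \emph{Every smooth chain $(M_i\to N_i)_{i<\kappa}$ of small morphisms has an independent successor square.}

We may assume that all maps are inclusions, with unions $M_\kappa\leq N$. List $N$ as $\{a_\alpha:\alpha<\kappa\}$. We construct models $M_i^\alpha\leq P^\alpha$ for $\alpha,i\leq\kappa$, increasing and continuous in each index, with $M_i^0=M_i$ and $P^0=N$. For $\alpha,i<\kappa$ we require:
\begin{enumerate}
\item[(a)] $M_i^\alpha$ is small, and $M_i^{\alpha+1}=M_i^\alpha$ if $i\leq\alpha$;
\item[(b)] $M_i^{\alpha+1}\nf_{M_i^\alpha}M_{i+1}^\alpha$ in $P^{\alpha+1}$;
\item[(c)] $a_\alpha\in M_\kappa^{\alpha+1}$.
\end{enumerate}

Given stage $\alpha$, use (i) to find a successor ordinal $j$ with $\alpha<j<\kappa$ such that the type of $a_\alpha$ over $M_\kappa^\alpha$ does not fork over $M_j^\alpha$. Choose a small $B_j\leq P^\alpha$ containing $M_j^\alpha$ and $a_\alpha$. Extend it to a free chain $(M_i^\alpha\to B_i)_{j\leq i\leq\kappa}$ with $B_i$ small for $i<\kappa$. By (C) and Lemma~\ref{basic}(4), $B_j\nf_{M_j^\alpha}^{B_\kappa}M_\kappa^\alpha$. So $a_\alpha$ has the same type over $M_\kappa^\alpha$ in $B_\kappa$ as in $P^\alpha$. Hence there are $P^{\alpha+1}\geq P^\alpha$ and an embedding $h:B_\kappa\to P^{\alpha+1}$ over $M_\kappa^\alpha$ that sends the image of $a_\alpha$ to $a_\alpha$. Put $M_i^{\alpha+1}=h[B_i]$ for $i\geq j$, and $M_i^{\alpha+1}=M_i^\alpha$ for $i<j$. This completes the construction.

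Fix $i<\kappa$. By (a), $M_i^\kappa=M_i^i$. By (b), the chain $(M_i^\alpha\to M_{i+1}^\alpha)_{\alpha\leq i}$ is free, so (C) gives $M_i^\kappa\nf_{M_i}M_{i+1}$ in $P^\kappa$. By (c), $N\subseteq M_\kappa^\kappa$, so $N_i\subseteq M_i^\kappa$ for a club of $i<\kappa$. For such $i$, coherence gives $N_i\leq M_i^\kappa$, and monotonicity gives $N_i\nf_{M_i}^{N_{i+1}}M_{i+1}$. This proves (ii).

\medskip
By Proposition~\ref{criterion} and its proof, $\ck_\nf$ is $\kappa$-accessible, and every morphism is a $\kappa$-directed colimit of small ones in $\ck_\nf$. So every type is the nonforking extension of its restriction to some small submodel. Given two types over $M$, we can use the same submodel for both, which proves tameness. Finally, a model of size at most $\chi=\chi^{<\kappa}$ has at most $\chi$ small submodels, and there are at most $2^{<\kappa}\leq\chi$ types over each of them.
\end{proof}

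For example, stability in $\LS(\ck)^+$ alone makes such a class $\LS(\ck)$-tame and stable in every infinite $\chi=\chi^{\LS(\ck)}$.

In the presence of large cardinals, no continuity hypothesis is needed. We use Boney's theorem \cite[4.5]{Bon14}. It states that if $\kappa>\LS(\ck)$ is strongly compact, then the type of any tuple over a model is determined by its restrictions to subtuples and submodels of size less than $\kappa$.

\begin{theo}\label{compact}
Let $\ck$ be an AEC, and let $\kappa>\LS(\ck)$ be strongly compact. Every weakly stable independence notion on $\ck$ is $\kappa$-continuous. Hence it is stable if and only if $\ck$ is Galois stable.
\end{theo}

\begin{proof}
Note that $B\nf_A^DC$ holds exactly when the type of $B\to D\leftarrow C$ does not fork over $A$. Let $M\to N$ be the colimit in $\ck^2$ of a $\kappa$-directed diagram $(M_s\to N_s)$ in $\ck_\nf$.

The type of $N_s$ over $M$, and the nonforking extension of its restriction to $M_s$, agree on every $M_t$ with $t\geq s$. By Boney's theorem they are equal, so the colimit injections are independent.

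Next, let $(M\to N)\to(M'\to N')$ be a square whose composites with the injections are independent. Let $u:M\to M'$ be its first component, and let $p$ be the type of $N$ over $M'$. The type of each $N_s$ over $M'$ does not fork over $M_s$, and hence does not fork over $M$. So $p$ and $u_!u^*p$ agree on every subtuple $N_s$. By Boney's theorem they are equal, so the square is independent. The last assertion follows from Theorem~\ref{main}.
\end{proof}

\section{Continuity and directed colimits}\label{secex}

We finish by examining the two hypotheses that remain in Theorem~\ref{main}. Call an uncountable regular cardinal $\kappa$ \emph{nonreflecting} if there is a stationary set $E\subseteq\kappa$ of ordinals of cofinality $\omega$ such that every limit ordinal $\alpha<\kappa$ has a closed unbounded subset disjoint from $E$. In $L$, every uncountable successor cardinal is nonreflecting \cite{Jen72}.

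\begin{theo}\label{ladder}
There is an AEC $\ck$ with $\LS(\ck)=\aleph_0$ and a weakly stable independence notion $\nf$ such that:
\begin{enumerate}
\item $\nf$ is stable on a cofinal full subcategory that is closed under directed colimits. In particular, $\ck$ is Galois stable.
\item $\nf$ is not $\kappa$-continuous for any nonreflecting $\kappa$.
\end{enumerate}
Consequently, if the universe is $L$, then $\ck$ has no stable independence notion.
\end{theo}

\begin{proof}
For a vector space $V$ over $\mathbb F_2$, let $W(V)$ be the quotient of $V^\omega$ by the finitely supported sequences. A model of $\ck$ consists of a map of sets $P\to I$ with fibers $P_s$, a vector space $V$ over $\mathbb F_2$, and elements $c(a,b)\in W(V)$ for $a,b$ in a common fiber, subject to
\[c(a,b)+c(b,d)=c(a,d).\]
Morphisms are injections on $I$, $P$ and $V$ that preserve this structure.

To obtain a countable finitary language, add a sort for the triples $(a,b,t)$ in which $t\in V^\omega$ represents $c(a,b)$, with function symbols for $a$, $b$ and each $t(n)$. Two representatives differ in only finitely many places. It follows that the class is closed under unions of chains, and that it is an AEC under the substructure relation, with L\"owenheim--Skolem number $\aleph_0$.

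Given $M_0\leq M_1,M_2\leq M_3$, put
\[J=\{s\in I_0:P_{0,s}=\emptyset,\ P_{1,s}\neq\emptyset,\ P_{2,s}\neq\emptyset\}.\]
For $s\in J$, choose $a_s\in P_{1,s}$, $b_s\in P_{2,s}$ and a representative $t_s\in V_3^\omega$ of $c(a_s,b_s)$. Declare the square independent if:
\begin{enumerate}
\item[(a)] $I_1\cap I_2=I_0$, $P_1\cap P_2=P_0$ and $V_1\cap V_2=V_0$;
\item[(b)] there are $n_s<\omega$ such that the family $(t_s(n):s\in J,\ n\geq n_s)$ is linearly independent modulo $V_1+V_2$.
\end{enumerate}
Other choices change only finitely many terms of each $t_s$ modulo $V_1+V_2$, so (b) is well defined. The relation is symmetric, and is unaffected by enlarging $M_3$.

\medskip\noindent\emph{Existence.} Take pushouts of the three sorts, and adjoin new basis vectors $e_{s,n}$ to $V$ for $s\in J$ and $n<\omega$. Let $s\in I_0$. If $P_{0,s}\neq\emptyset$, then $c$ extends uniquely to $P_{1,s}\cup P_{2,s}$, by passing through a point of $P_{0,s}$. If $s\in J$, it extends uniquely once we let $c(a_s,b_s)$ be the class of $(e_{s,n})_n$. Every other fiber lies in $M_1$ or in $M_2$.

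\medskip\noindent\emph{Uniqueness.} Given two independent completions, use the same $a_s$, $b_s$ and $n_s$ in both. Each has a submodel with sorts $I_1\cup I_2$, $P_1\cup P_2$ and
\[V_1+V_2+\langle t_s(n):s\in J,\ n\geq n_s\rangle.\]
By (a) and (b), these two submodels are isomorphic over $M_1$ and $M_2$. Amalgamate the completions over them.

\medskip\noindent\emph{Composition.} Suppose $M_1\nf_{M_0}^{M_3}M_2$ and $M_3\nf_{M_2}^{M_5}M_4$. Condition (a) for the composite square is clear. Split its set $J$ into $J'=\{s\in J:P_{2,s}\neq\emptyset\}$ and $J''=J\setminus J'$. For $s\in J'$, choose $b_s$ in $M_2$ and $t_s$ in $V_3^\omega$. By the first square, suitable tails of these $t_s$ are independent modulo $V_1+V_2=V_3\cap(V_1+V_4)$. By the second square, suitable tails of the $t_s$ with $s\in J''$ are independent modulo $V_3+V_4$. Together, all these tails are independent modulo $V_1+V_4$.

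\medskip\noindent\emph{Proof of (1).} Let $\cl$ consist of the models with no empty fiber. It is cofinal and closed under directed colimits. In $\cl$ the set $J$ is always empty, so independence reduces to (a), which is $\aleph_0$-continuous. Given $M\leq N$ in $\cl$, every countable subset of $N$ lies in a countable $N'\leq N$ such that both $N'$ and $N'\cap M$ belong to $\cl$. The inclusions $N'\cap M\to N'$ form an $\aleph_1$-directed diagram in $\cl_\nf$ with colimit $M\to N$, and they are $\aleph_1$-presentable there. So $\nf$ is stable on $\cl$, and Lemma~\ref{count} applies.

\medskip\noindent\emph{Proof of (2).} Let $E$ witness that $\kappa$ is nonreflecting. For $s\in E$, choose an increasing cofinal sequence $\eta_s:\omega\to s$.

For every $\alpha<\kappa$, the $\eta_s$ with $s\in E\cap\alpha$ have pairwise disjoint tails. We recall the usual induction. At $\alpha=s+1$ with $s\in E$, each earlier sequence meets $\eta_s$ in a finite set, so its tail can be shortened to avoid $\eta_s$. At a limit $\alpha$, take a closed unbounded subset of $\alpha$ that contains $0$ and misses $E$. Each $s\in E\cap\alpha$ lies between consecutive members $\beta<\beta'$ of it. Use the tail of $\eta_s$ obtained for $\beta'$, shortened to lie above $\beta$.

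On the other hand, the whole family has no disjoint tails. Otherwise $s\mapsto\eta_s(n_s)$ would be regressive and injective on $E$, for suitable $n_s$, contrary to Fodor's lemma.

Let $M_3$ have $I=E$, fibers $\{a_s,b_s\}$, and $V$ with basis $(e_\beta)_{\beta<\kappa}$. Let $c(a_s,b_s)$ be the class of $(e_{\eta_s(n)})_n$. Consider the following submodels, each with $I=E$ and $V=0$: the model $M_0$ has no points, $M_1$ has all the $a_s$, and for $\alpha\leq\kappa$ the model $M_2^\alpha$ has the $b_s$ with $s<\alpha$. Then $M_1\nf_{M_0}^{M_3}M_2^\alpha$ holds for every $\alpha<\kappa$ and fails for $\alpha=\kappa$. By Lemma~\ref{basic}(4), $\nf$ is not $\kappa$-continuous.

\medskip
In $L$ there are arbitrarily large nonreflecting cardinals, so $\nf$ is not $\mu$-continuous for any $\mu$. By Fact~\ref{facts}(1) and (2), $\ck$ then has no stable independence notion.
\end{proof}

\begin{cor}
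The statement ``every weakly stable independence notion on a Galois stable AEC is stable'' holds if there is a proper class of strongly compact cardinals, and fails in $L$.
\end{cor}

\begin{example}\label{wpo}
The implication (3)$\Rightarrow$(1) of Theorem~\ref{main} fails, in ZFC, without directed colimits. Let $\ck$ be the category of well partial orders and order embeddings. It is $\kappa$-accessible for every uncountable regular $\kappa$, the small objects being those of size less than $\kappa$.

Declare $M_1\nf_{M_0}^{M_3}M_2$ if $M_1\cup M_2$ is the pushout of posets. This means that $M_1\cap M_2=M_0$, and that an element of $M_1$ and an element of $M_2$ are comparable only if some element of $M_0$ lies between them. A union of two well partial orders is a well partial order, so existence holds. Uniqueness follows by amalgamating over the pushout. Composition and $\aleph_1$-continuity are immediate from the description.

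A type in $\gS_A(M)$ is determined by the sets $\{m\in M:a\leq m\}$ and $\{m\in M:m\not\leq a\}$, for $a\in A$. These are upward closed, so each is generated by finitely many elements. Thus $\ck$ is $(\kappa,\lambda)$-stable whenever $\lambda^{<\kappa}=\lambda$.

Now let $\nu$ be an infinite cardinal, and consider the inclusion of ordinals $\nu^+\to\nu^++1$. Suppose that $M_0\to N_0$ maps to it by an independent square, and that $N_0$ contains the top element. Then $M_0$ is cofinal in $\nu^+$. Since $\nu$ is arbitrary, $\nf$ is not accessible.
\end{example}

\begin{remark}
Two questions are not settled here. We do not know whether the implication (2)$\Rightarrow$(1) of Theorem~\ref{main} holds without directed colimits, when the stable notion on the subcategory is the restriction of $\nf$. We also do not know whether $\cf\lambda>\LS(\ck)$ can be weakened to $\lambda\geq\LS(\ck)$ in Theorem~\ref{aec}, if one asks only that $\nf$ be stable.
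\end{remark}

\end{document}
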